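\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[margin=3.5cm]{geometry}

\newcommand{\IP}[2]{\left\langle #1 , #2 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title[Graphical mean curvature flow outside a hypersphere]
{Graphical mean curvature flow outside a hypersphere: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note has two aims. The first is a short proof of a theorem of G.~Wheeler
and V.-M.~Wheeler: under a sign condition on the initial data, a reflectively
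symmetric mean curvature flow with free boundary on a sphere and exterior
Dirichlet boundary remains graphical. We compare the normal component of each
relevant Killing field with a convex function of a coordinate, and use only the
weak minimum principle. The estimate obtained is independent of time, and our
second aim is to deduce global existence for these flows. We close by applying
the same principle to mean concave and mean convex surfaces.
\end{abstract}

\maketitle

\section{Introduction}

The long time behaviour of a graph moving by mean curvature is governed by its
gradient. Ecker--Huisken \cite{EH89,EH91} developed this theory for entire
graphs. Over a fixed bounded domain, Huisken \cite{Hu89} treated Dirichlet data
and orthogonal contact, and Altschuler--Wu \cite{AW} treated other contact
angles in two dimensions.

The flow with free boundary on a general support hypersurface was studied by
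Stahl \cite{St1,St2}, and its boundary singularities by Buckland \cite{Bu}.
When the support is not a vertical cylinder, the normal of a graph might become
horizontal at the free boundary. Killing fields tangent to the support help to
exclude this. They were used inside rotational tori by Lambert \cite{La}, and
outside a sphere by Vulcanov \cite{Vu} for surfaces and by Wheeler--Wheeler
\cite{WW} in all dimensions. The authors of \cite{WW} attribute the suggestion
to B.~Andrews. Our subject is their main theorem, \cite[Theorem 1.4]{WW}.

Let $n\ge2$ and write points of $\R^{n+1}$ as $x=(x',z)$, with
$x'=(x_1,\dots,x_n)$. Put $e=e_{n+1}$ and let $\Sigma$ be the unit sphere. Let
$M$ be a compact $n$-dimensional annulus with boundary components
$\partial_NM$ and $\partial_DM$. The initial embedding $F_0$ meets $\Sigma$
orthogonally along $\partial_NM$ and otherwise lies outside it. It maps
$\partial_DM$ onto $\{|x'|=R,\ z=h_0\}$, where $R>1$, and has $H=0$ there. We
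consider embeddings $F_t=F(\cdot,t)$, with images $M_t$ and unit normals $\nu$,
that solve
\begin{equation}\label{flow}
\begin{aligned}
&\partial_tF=-H\nu &&\text{on } M\times(0,T),\\
&|F|=1,\quad \IP{\nu}{F}=0 &&\text{on }\partial_NM\times[0,T),\\
&F=F_0 &&\text{on } M\times\{0\}\text{ and on }\partial_DM\times[0,T).
\end{aligned}
\end{equation}
Solutions are smooth for $t>0$, and $C^2$ in space continuously up to $t=0$.
For short time existence and uniqueness see \cite{St2,Vu}.

The Killing fields $K_i=ze_i-x_ie$ are tangent to $\Sigma$, and so is the
meridian field $\xi=-\sum_{i=1}^n x_iK_i=|x|^2e-zx$. We set
\begin{equation}\label{uvw}
u_i=-\IP{\nu}{K_i}=x_iv-z\nu_i,\qquad v=\IP{\nu}{e},\qquad
w=\IP{\nu}{\xi}=\sum_{i=1}^n x_iu_i ,
\end{equation}
and call $M_t$ \emph{graphical} if $v>0$ on it. The main theorem reads as
follows.

\begin{thm}[Preservation of graphicality]\label{main}
Let $F$ solve \eqref{flow}, with every $M_t$ symmetric in the hyperplanes
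$\{x_i=0\}$, $i=1,\dots,n$. Assume that on $M_0$ we have $v>0$, $|z|\le1$ and
\begin{equation}\label{sign}
\sgn u_i=\sgn x_i\qquad(i=1,\dots,n).
\end{equation}
Then $v>0$ on $M\times[0,T)$.
\end{thm}

The proof in \cite{WW}, the only one we know of in all dimensions, is written
for $h_0=0$. It restricts the flow to an orthant and excludes new zeros of the
$u_i$ on its faces, at its corners and on $\Sigma$. Each case calls for the Hopf
lemma and a computation with the second fundamental form
\cite[Propositions 3.5--3.8]{WW}.

We keep the functions $u_i$ and replace that analysis by one comparison. On the
free boundary, $u_i$ and the coordinate $x_i$ satisfy the \emph{same} Robin
condition. As a result, any non-negative convex function of $|x_i|$ that
vanishes near $0$ is a lower barrier for $\sgn(x_i)u_i$. No orthant, corner or
Hopf lemma enters, and $h_0$ need not be zero. Each of the two Robin conditions
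is known. The first appears in the proof of \cite[Proposition 3.9]{WW}, and the
second is, up to orientation, the Steklov property of coordinates in \cite{FS}.

The barrier does not depend on time. It therefore also gives global existence,
which is left open for these flows in \cite{WW}.

\begin{thm}[Global existence for reflectively symmetric graphs]\label{global}
In Theorem \ref{main}, let $|h_0|<1$ and let $T$ be maximal. Then $T=\infty$ and
$\inf_{M\times[0,\infty)}v>0$. Every sequence of times tending to infinity has a
subsequence along which $M_t$ converges smoothly to a minimal graph. If $h_0=0$,
then $M_t$ converges smoothly to the flat annulus $\{z=0,\ 1\le|x'|\le R\}$.
\end{thm}

The same tools prove \cite[Theorem 1.5]{WW}, which assumes no symmetry.

\begin{thm}[Global existence for mean concave (convex) surfaces]\label{concave}
Let $n=2$ and let $M_0$ be graphical, with either $H\le0$ and $0<z<1$, or
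$H\ge0$ and $-1<z<0$. Then the solution of \eqref{flow} exists for all time and
converges smoothly to a minimal graph.
\end{thm}

Our claim of simplification concerns Theorem \ref{main}. For Theorem
\ref{concave} we adapt the gradient estimate of \cite{WW} and add a step: the
reduction to a fixed domain, which is needed before standard parabolic theory
applies.

Section 2 contains the whole proof of Theorem \ref{main}, and is independent of
the rest. Section 3 gives a criterion for global existence and proves Theorem
\ref{global}. Section 4 proves Theorem \ref{concave}.

\section{Reflectively symmetric graphs}

We identify $x$ with $F$. Let $A=d\nu$ be the shape operator, so that
$H=\operatorname{tr}A$, and let $\mu$ be the outward unit conormal of
$\partial M$. On $\partial_NM$ we have $\mu=\pm x$, and the sign is that of the
initial data: $\mu=-x$. We write
\[
L=\partial_t-\Delta-|A|^2
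\]
and recall the standard equations $\heat x=0$, $\partial_t\nu=\nabla H$,
$L\nu=0$ and $LH=0$ (see \cite{Hu84,EH89}). The first two lemmas hold for every
solution of \eqref{flow}.

\begin{lem}\label{identities}
We have $Lv=Lu_i=0$. On $\partial_NM$ the conormal $\mu$ is a principal
direction, and
\[
\partial_\mu x=-x,\qquad \partial_\mu u_i=-u_i,\qquad w=v .
\]
\end{lem}

\begin{proof}
The equation $Lv=0$ is a component of $L\nu=0$. Write $u_i=\IP{\nu}{Sx}$ with
$S$ a skew matrix. In an orthonormal eigenbasis $\tau_j$ of $A$, the product
rule gives $Lu_i=-2\sum_j\IP{A\tau_j}{S\tau_j}=0$.

Differentiating $\IP{\nu}{x}=0$ along a vector $\tau$ tangent to $\partial_NM$
gives $\IP{A\tau}{x}=0$. So $A\mu$ is parallel to $x$, as observed by Stahl
\cite{St1}. Since $\partial_\mu x=\mu=-x$, we get
$\partial_\mu u_i=\IP{A\mu}{Sx}+\IP{\nu}{S\mu}=-u_i$. Finally,
$w=|x|^2v-z\IP{\nu}{x}=v$ on $\partial_NM$.
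\end{proof}

Our only analytic tool is the weak minimum principle, in the following form.

\begin{lem}\label{min}
Let $t_1<T$, and let $f$ be continuous on $M\times[0,t_1]$, with $f\ge0$ at
$t=0$ and on $\partial_DM$. Suppose that on the set $\{f<0\}$ the function $f$
is $C^2$ and satisfies
\begin{enumerate}
\item[(i)] $Lf\ge0$ (for which $\heat f\ge0$ suffices);
\item[(ii)] $\partial_\mu f>0$ at every spatial critical point of
$f|_{\partial_NM}$.
\end{enumerate}
Then $f\ge0$.
\end{lem}

\begin{proof}
Take $\lambda>\max|A|^2$ and suppose that $\exp(-\lambda t)f$ has a negative
minimum. By (ii) it is attained at an interior point of $M$, with $t>0$. There
$\heat f\le\lambda f<|A|^2f$, contrary to (i).
\end{proof}

We next control the Dirichlet boundary, by the classical method of barriers.
The \emph{axis} is the line $\{x'=0\}$.

\begin{lem}\label{dirichlet}
If $v>0$ on $M_0$, then $v$ has a positive lower bound on
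$\partial_DM\times[0,T)$. If on $M_0$ we have $|z|\le1$, and $w>0$ off the axis,
then the same holds for $w$.
\end{lem}

\begin{proof}
Take $(a,\zeta)=(0,e)$ for the first claim and $(a,\zeta)=(1,\xi)$ for the
second. Put
\[
Y=(x',az),\qquad \phi=R^2+ah_0^2-|x'|^2-az^2 .
\]
Then $Y\perp\zeta$, and $\nabla\phi$ is the tangential part of $-2Y$.

On $M_0$, off the axis, $\IP{\nu}{\zeta}>0$. So $Y$ is not normal there, and
$\nabla\phi\ne0$. On the axis and on $\partial_NM$ we have $\phi\ge R^2-1$.
Hence on $M_0$ the function $\phi$ vanishes to exactly first order along
$\partial_DM$ and is positive elsewhere, since a non-positive interior minimum
would be a critical point. For small $\eps>0$ the inequality
\begin{equation}\label{wedge}
\phi\ge\eps|z-h_0|
\end{equation}
therefore holds on $M_0$, and also on $\partial M$ at all times. Now
$\heat\phi=2\sum_i|\nabla x_i|^2+2a|\nabla z|^2\ge0$. Lemma \ref{min}, applied to
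$\phi\pm\eps(z-h_0)$, gives \eqref{wedge} everywhere.

Both sides of \eqref{wedge} vanish on $\partial_DM$, so
$2|\IP{\mu}{Y}|\ge\eps|\IP{\mu}{e}|$ there. At such a point $\mu,\nu$ form an
orthonormal basis of the plane spanned by $Y$ and $e$. The last inequality thus
keeps the unit vector $\mu$ a fixed angle away from $Y^\perp$. As $\zeta$ lies in
the same plane and is orthogonal to $Y$, the quantity
$|\IP{\nu}{\zeta}|=|\IP{\mu}{Y}|\,|\zeta|/|Y|$ has a positive lower bound. By
continuity $\IP{\nu}{\zeta}$ keeps its initial sign.
\end{proof}

We come to the comparison on which the proof rests.

\begin{prop}\label{key}
Under the hypotheses of Theorem \ref{main}, for each $\delta>0$ there is $c>0$
such that $w\ge c$ at all points of $M\times[0,T)$ with $|x'|\ge\delta$.
\end{prop}

\begin{proof}
Reflection in $\{x_i=0\}$ carries $\nu$ to $\pm\nu$. The sign is $+$ at $t=0$
because $v>0$, and so it is $+$ at all times by continuity. Hence
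\begin{equation}\label{odd}
\nu_i=u_i=0\quad\text{wherever }x_i=0 .
\end{equation}
Fix $i$ and consider
\[
f=\sgn(x_i)\,u_i-g(|x_i|),\qquad
g(s)=\eps\max\Big\{s-\frac{\delta}{2n},\,0\Big\}^3 .
\]
By \eqref{odd}, $f$ is continuous and vanishes on $\{x_i=0\}$. For small
$\eps>0$ we have $f\ge0$ at $t=0$, by \eqref{sign} and compactness. On
$\partial_DM$ the horizontal part of $\nu$ is parallel to $x'$, so
$u_i=x_iw/R^2$. Lemma \ref{dirichlet} gives $f\ge0$ there too, at all times, once
$\eps$ is small.

Since $g$ is convex and $g(0)=0$, we have $sg'(s)\ge g(s)$. Where $x_i>0$,
Lemma \ref{identities} now yields
\begin{align*}
Lf&=g''(x_i)|\nabla x_i|^2+|A|^2g(x_i)\ge0,\\
\partial_\mu f&=-u_i+x_ig'(x_i)\ge-f\qquad\text{on }\partial_NM .
\end{align*}
By symmetry the same inequalities hold where $x_i<0$. Lemma \ref{min} gives
$f\ge0$, and summing over $i$ we obtain
\[
w=\sum_i x_iu_i\ \ge\ \sum_i|x_i|\,g(|x_i|).
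\]
If $|x'|\ge\delta$, then some $|x_i|$ is at least $\delta/n$, and the claim
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The free boundary never reaches a pole of $\Sigma$. There \eqref{odd} would
force $\nu=\pm e=\pm x$, contrary to $\IP{\nu}{x}=0$. So, given $t_1<T$, there is
$\delta>0$ with $|x'|\ge\delta$ on $\partial_NM\times[0,t_1]$. On this set
$v=w\ge c>0$ by Proposition \ref{key}. After decreasing $c$, we also have
$v\ge c$ on $M_0$ and, by Lemma \ref{dirichlet}, on $\partial_DM$. Since
$L(v-c)=c|A|^2\ge0$, Lemma \ref{min} gives $v\ge c$ on $M\times[0,t_1]$.
\end{proof}

\section{Uniformly graphical flows}

The domain of a vertical graph moves with the free boundary. Near $\Sigma$ we
shall instead write $M_t$ as a graph along the meridians, over a fixed domain.
This suggests the following definition.

\begin{defn}[Uniformly graphical flow]
A solution of \eqref{flow} is \emph{uniformly graphical} if there is
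$c\in(0,R-1)$ such that, for all $t\in[0,T)$, we have $v\ge c$ on $M_t$ and
$w\ge c$ within intrinsic distance $c$ of $\partial_NM$.
\end{defn}

\begin{lem}\label{graph}
Suppose that an immersion of $M$ satisfies the boundary conditions of
\eqref{flow}, with $\mu=-x$ on $\partial_NM$, is injective on $\partial M$, and
has $v>0$. Then it is an embedding onto a vertical graph over
$\{|x'|\le R\}\setminus D$, where $D\subset\{|x'|<1\}$ is open and star-shaped
about $0$. Its free boundary meets each meridian of $\Sigma$ once.
\end{lem}

\begin{proof}
On $\partial_NM$ we have $w=v>0$, so the free boundary misses the poles and is
transverse to the meridians. Thus $x'/|x'|:\partial_NM\to\Sph^{n-1}$ is a
covering. Its sheets are ordered by latitude and $\partial_NM$ is connected, so
there is only one. The free boundary therefore projects onto the boundary of a
set $D$ as described.

The projection $x':M\to\R^n$ is a local diffeomorphism. Its number of preimages
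is zero near infinity, and changes only across the two projected boundaries, by
one each time. It is therefore $1$ between them. It is $0$ in $D$, because the
hypersurface leaves $\Sigma$ in the direction $x$, whose projection points out
of $D$.
\end{proof}

We write $D_t$ for the set $D$ belonging to $M_t$. We shall use the classical
H\"older gradient and Schauder estimates
\cite[Chapters IV, XII and XIII]{Li}, in this form.

\begin{quote}
(E) Let $\varphi$ be a smooth solution of
$\partial_t\varphi=a^{jk}(y,\varphi,D\varphi)D_{jk}\varphi+b(y,\varphi,D\varphi)$
on $B\times(t_0-\tau,t_0]$, where $B$ is a ball or a half-ball. On the flat
face of a half-ball, let $\varphi$ be constant or have zero normal derivative.
Suppose that $(y,\varphi,D\varphi)$ stays in a compact set near which $a$ and
$b$ are smooth and $a$ is positive definite. Then on
$\frac12B\times(t_0-\frac\tau2,t_0]$ each derivative of $\varphi$ is bounded in
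terms of that set, $a$, $b$, $B$ and $\tau$.
\end{quote}

\begin{prop}\label{continuation}
A uniformly graphical maximal solution of \eqref{flow} has $T=\infty$. Every
sequence $t_k\to\infty$ has a subsequence along which $M_{t_k}$ converges
smoothly to a minimal graph satisfying the boundary conditions.
\end{prop}

\begin{proof}
Within distance $c$ of $\partial_NM$ we have $c\le w\le|\xi|=|x||x'|$ and
$|x|\le1+c$. Since $\xi\perp x$, we also have
$\big|\nabla|x|\big|\ge w/|\xi|$. So $|x'|$ and $\big|\nabla|x|\big|$ have
positive lower bounds there. The gradient lines of $|x|$ issuing from
$\partial_NM$ therefore sweep out a collar on which $|x|$ runs from $1$ to
$1+\delta$, with $\delta>0$ independent of $t$.

Use the coordinates $x=\rho\,(\theta\cos\varphi,\sin\varphi)$, in which
$\xi=|x'|\,\partial_\varphi$. As $w>0$, the map $(\rho,\theta)$ from the collar
to $[1,1+\delta]\times\Sph^{n-1}$ is a covering. It has one sheet by Lemma
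\ref{graph}. So the collar is a graph $\varphi(\rho,\theta,t)$ over this fixed
domain, with bounded gradient and with $\cos\varphi$ bounded below. The free
boundary condition reads $\partial_\rho\varphi=0$ at $\rho=1$. By (E), all
derivatives of $\varphi$ are bounded for $\rho\le1+\delta/2$ and $t$ away from
$0$. In particular $\partial D_t$ moves with bounded speed.

Any other point of $M_t$ has intrinsic distance at least $\delta/2$ from
$\partial_NM$. Since $v\ge c$, its projection has distance at least $c\delta/2$
from $D_t$. It thus has a backward parabolic neighbourhood of fixed size that
avoids the free boundary. There (E) applies to the vertical graph, in its
interior or its Dirichlet form. Hence $A$ and all its derivatives are bounded,
uniformly for $t$ away from $0$.

If $T<\infty$, then $F_t$ converges smoothly as $t\to T$. The free boundary of
the limit is still a graph over $\Sph^{n-1}$, so the limit is an embedding by
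Lemma \ref{graph}. Short time existence then extends the flow, a contradiction.

For the limit we argue as in \cite{Hu89}. The first variation of area gives
$\int_0^\infty\!\int_{M_t}H^2\le|M_0|$. Since $\frac{d}{dt}\int_{M_t}H^2$ is
bounded for large $t$, we have $\int_{M_t}H^2\to0$. The uniform estimates
provide smoothly convergent subsequences, and their limits are minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $m$ be the maximum of $|z|$ at some time. Lemma \ref{min} applies to
$m\pm z$ from that time on, because $\partial_\mu(m\pm z)=\mp z>0$ at points of
$\partial_NM$ where $m\pm z<0$. So $\max_{M_t}|z|$ is non-increasing, and is at
most $1$.

For $t>0$ the value $1$ is not attained. In the interior this follows from the
strong maximum principle and $|h_0|<1$, and on $\partial_NM$ from the fact that
the poles are avoided. Hence a single $\delta>0$ satisfies $|x'|\ge\delta$ on
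$\partial_NM\times[0,T)$. The constant $c$ in the proof of Theorem \ref{main} is
then independent of $t_1$. Proposition \ref{key} bounds $w$ from below within
distance $\delta/2$ of $\partial_NM$. So the flow is uniformly graphical, and
Proposition \ref{continuation} applies.

If $h_0=0$, then on any limit $z$ is harmonic, vanishes on $\partial_DM$, and
satisfies $\partial_\mu z=-z$ on $\partial_NM$. Thus
$\int|\nabla z|^2=-\int_{\partial_NM}z^2$, and $z\equiv0$. Every subsequential
limit is therefore the flat annulus.
\end{proof}

\section{Mean concave (convex) graphs}

Reflection in $\{z=0\}$ exchanges the two cases of Theorem \ref{concave}. So in
this section $n=2$, and $v>0$, $H\le0$ and $0<z<1$ on $M_0$. We show that the
flow is uniformly graphical. The boundary computation in the first lemma is
adapted from \cite[Lemma 4.3]{WW}.

\begin{lem}\label{gradient}
On $M\times[0,T)$ we have $H\le0$, $0<z<1$ and $\inf v>0$.
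\end{lem}

\begin{proof}
On $\partial_DM$ we have $H=0$. Differentiating $\IP{\nu}{x}=0$ in time gives
$\partial_\mu H=-H$ on $\partial_NM$. Lemma \ref{min} now gives $-H\ge0$. Applied
to $z_1-z$, it gives $z\le z_1:=\max_{M_0}z<1$.

Let $[0,T')$ be the largest interval on which $v>0$. On it
$\partial_tz=-Hv\ge0$, so $z\ge z_0:=\min_{M_0}z>0$. By Lemma \ref{dirichlet} we
can choose $\eps>0$ with $\eps^2<1-z_1^2$ such that $f=v-\eps z$ is non-negative
on $M_0$ and on $\partial_DM$. We have $Lf=\eps|A|^2z\ge0$.

Consider a critical point of $f|_{\partial_NM}$ with $f<0$ and $t<T'$. The unit
tangent $\tau$ of the boundary and the conormal $\mu$ are principal directions,
with curvatures $\kappa_\tau$ and $\kappa_\mu$. Since $0<v<\eps$, we have
$\IP{\tau}{e}^2=1-z^2-v^2>0$. So
$0=\partial_\tau f=(\kappa_\tau-\eps)\IP{\tau}{e}$ forces $\kappa_\tau=\eps$, and
\[
\partial_\mu f=-z(\kappa_\mu-\eps)=z(2\eps-H)>0 .
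\]
Lemma \ref{min} gives $v\ge\eps z_0$ on $[0,T')$, whence $T'=T$.
\end{proof}

It remains to carry the bound for $w=v$ from the free boundary to a
neighbourhood of it. We use a barrier on a slit disc, of the type constructed by
Miller \cite{Mi}. We combine it with $v$ minus a constant, a device related to
the interior estimates of \cite{EH91}.

\begin{lem}\label{collar}
The flow is uniformly graphical.
\end{lem}

\begin{proof}
Choose $c\in(0,\frac12]$ with $v\ge2c$. The free boundary moves north along the
meridians, because $H\le0$ and $w>0$ on it. As $z>0$, the sets $D_t$ decrease.

Fix $t_0<T$ and a point $P=(P',P_3)$ of the free boundary of $M_{t_0}$. All
constants below are independent of $t_0$ and $P$. Put
\[
r=|x'-P'|,\qquad u=P_1u_1+P_2u_2 .
\]
By \eqref{uvw} we have $|(u_1,u_2)|\le|x|\le R+1$. Hence $|u|\le R+1$ and
$|u-w|\le(R+1)r$. On $\partial_NM$ we have $w\ge2c$, and in particular
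$|P'|\ge2c$. Since $P'\in\overline{D_0}$, every point of $M_0$ has horizontal
distance at most $r$ from $\partial D_0$. So there is a positive
$r_0<\min\{c,R-1\}$ such that
\begin{equation}\label{start}
u\ge c\quad\text{on }\{r\le r_0\},\text{ both at $t=0$ and on }\partial_NM .
\end{equation}

For $t\le t_0$ the segment $\{sP':0\le s<1\}$ lies in $D_t$. The polar angle
$\vartheta\in(0,2\pi)$ about $P'$, measured from this segment, is therefore
smooth on $M_t\cap\{0<r\le r_0\}$. The value $r=0$ occurs only on $\partial_NM$.

For a harmonic function $h(x')$ we have $\heat h=D^2h(\nu,\nu)$. Thus
$\heat\log r$ and $\heat\vartheta$ are at most $r^{-2}$ in absolute value. Also
$|\nabla\vartheta|^2\ge v^2r^{-2}\ge4c^2r^{-2}$. With $k=1/(2c^2)\ge2$, the
function $\psi=\log r-\exp(k\vartheta)$ satisfies
\[
\heat\psi\ge\frac{k\exp(k\vartheta)(4c^2k-1)-1}{r^2}\ge\frac1{r^2},\qquad
|\nabla\psi|^2\le\frac{1}{\eps r^2},
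\]
where $\eps^{-1}=1+k^2\exp(4\pi k)$. So $\chi=\exp(\eps\psi)$ has
$\heat\chi\ge0$.

Set $G=(v-c)^{1-c}\chi^c$. It lies between two positive constant multiples of
$r^{\eps c}$, and we give it the value $0$ at $r=0$. The weighted geometric mean
is concave and $v\le1$, so
\[
\heat G\ \ge\ \frac{(1-c)v}{v-c}\,|A|^2G\ \ge\ |A|^2G .
\]
Take $\Lambda>0$ so large that $f=u-c+\Lambda G$ is positive for
$r_0/2\le r\le r_0$. We have $Lf\ge0$, and by \eqref{start} $f\ge0$ at $t=0$ and
on $\partial_NM$. Apply Lemma \ref{min} on $[0,t_0]$ to $\min\{f,0\}$, extended by
zero for $r>r_0$. It gives $f\ge0$. Hence on $M_{t_0}\cap\{r\le r_0\}$
\[
w\ \ge\ c-\Lambda G-(R+1)r .
\]
The right side is at least $c/2$ when $r$ is below a fixed positive constant.
Since $r$ is at most the intrinsic distance to $P$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{concave}]
By Lemma \ref{collar} and Proposition \ref{continuation}, the flow exists for
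all time and converges smoothly along subsequences to minimal graphs. The
domains of the graphs increase with $t$, and so do their heights, because
$H\le0$. All subsequential limits therefore coincide.
\end{proof}

\begin{rmk}
In all three theorems the interior of $M_t$ stays outside the closed unit ball.
In the symmetric case $M_t$ misses the axis by Lemma \ref{graph}, so $w>0$ and
$|x|$ has no critical points. In the mean concave case $|x|>1$ in the open
collar, and the height over each fixed $x'$ is positive and non-decreasing.
\end{rmk}

\end{document}
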